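\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\FCP}{\mathrm{FCP}}
\newcommand{\bPhi}{\bar\Phi}
\newcommand{\R}{\mathbb R}

\title{\bf Rank conditional coverage without an oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Intervals for $p$ ranked parameters control the rank conditional coverage (RCC) if they miss with probability at most $\alpha$ at each rank. Morrison and Simon introduced this criterion and gave exact intervals that use the true parameters. They also stated that RCC control bounds the false coverage rate (FCR) of the top $r$ intervals by $\alpha$, even when $r$ depends on the data. We show that the correct bound is $1-(1-\alpha)p^{-\alpha/(1-\alpha)}$, and that the FCR of their oracle intervals can tend to one.

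For independent normal estimates we then construct one family of intervals, from the data alone, that controls both the RCC and the FCR of every data-dependent cutoff. These guarantees hold for all $p$ and all means. The average length exceeds that of the unadjusted interval by at most a constant, and over each top-$r$ list it is minimax to first order as $\alpha\to0$. For bounded means the intervals approach the oracle, at a level arbitrarily close to $\alpha$, at every rank whose distance from both ends of the list diverges. No valid procedure does so at any other rank.
\end{abstract}

\section{Introduction}

A study that estimates thousands of parameters usually reports a ranked list, and the length of the list is often settled after the data are seen. Ordinary confidence intervals are unreliable near the top, because an estimate reaches an extreme rank partly through its error. Morrison and Simon (2017) proposed asking for nominal coverage at each rank separately.

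Their theory leaves two gaps. The intervals proved to meet the criterion require the true parameters, and the bootstrap substitutes carry no guarantee. Also, the theorem linking the criterion to the false coverage rate fails when the length of the list depends on the data. We give the sharp form of that theorem and then, for independent normal estimates, construct intervals that close both gaps.

\subsection{Coverage of selected parameters}

Let $X_1,\dots,X_p$ estimate $\theta_1,\dots,\theta_p$. Write $s(k)$ for the index with rank $k$ and $C_k$ for the interval reported for $\theta_{s(k)}$. For a nonempty set $S$ of ranks put
\[
M_k=1\{\theta_{s(k)}\notin C_k\},\qquad \FCP(S)=\frac1{|S|}\sum_{k\in S}M_k .
\]
The false coverage rate (FCR) of a data-dependent $S$ is $E\,\FCP(S)$, an empty selection counting as zero. Let $[r]=\{1,\dots,r\}$, and let $\mathcal T$ consist of the nonempty sets made of the first $r\ge0$ and the last $r'\ge0$ ranks. When estimates are ranked by size, $\mathcal T$ includes every selection of those largest in absolute value.

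Benjamini and Yekutieli (2005) control the FCR by using marginal intervals of error level $\alpha|S|/p$. Xu, Wang and Ramdas (2024) extend this to arbitrary selection with e-values. In both cases the intervals change when the cutoff moves. Guarantees that hold along a whole list were developed for testing by Su (2018) and Katsevich and Ramdas (2020).

\subsection{Coverage at each rank}

A procedure \emph{controls the RCC at level $\alpha$} if $EM_k\le\alpha$ for every $k$ and every $\theta$. Except in the first part of Theorem~\ref{thm:link}, we work in the model of Morrison and Simon's parametric bootstrap:
\begin{equation}\label{eq:model}
X_j=\theta_j+Z_j,\quad Z_j\ \text{i.i.d. }N(0,1),\qquad X_{(k)}=X_{s(k)},\quad X_{(1)}>\dots>X_{(p)} .
\end{equation}
We write $\phi$, $\Phi$ and $\bPhi=1-\Phi$ for the standard normal density, distribution function and tail. If $H_k$ is the distribution function of $X_{(k)}-\theta_{s(k)}$, their oracle interval is
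\[
O_k(\alpha)=\big[X_{(k)}-H_k^{-1}(1-\alpha/2),\ X_{(k)}-H_k^{-1}(\alpha/2)\big].
\]
It is exact, but $H_k$ depends on $\theta$.

Several computable intervals are valid at a given rank. Fuentes, Casella and Wells (2018) and Benjamini, Hechtlinger and Stark (2019) cover the top $k$ parameters simultaneously. Conditional intervals (Reid, Taylor and Tibshirani, 2017) are exact but can have infinite expected length (Kivaranovic and Leeb, 2021; Hoff and Tokdar, 2025). The hybrid intervals of Andrews et al.\ (2022, 2024) remove that defect. Zrnic and Fithian (2024a,b) and Shi and Barber (2026) adapt to the number of plausible winners. When the means are close together, the length guarantees for these methods are of order $\sqrt{\log p}$ at best. We know of no earlier procedure with guaranteed RCC whose average length stays bounded as $p$ grows.

\subsection{What RCC control implies, and what more is possible}

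The theorem in the appendix of Morrison and Simon (2017) asserts that RCC control gives $E\,\FCP([r])\le\alpha$. This is true for fixed $r$. For random $r$ the proof treats a miss as independent of $r$, and the correct statement is the following.

\begin{thm}\label{thm:link}
Let $0<\alpha<1$.
\begin{enumerate}[(a)]
\item In any model and for any ranking, if $EM_k\le\alpha$ for all $k$, then
\[
E\max_{1\le r\le p}\FCP([r])\le 1-(1-\alpha)\,p^{-\alpha/(1-\alpha)} .
\]
If $n=1/\alpha$ is an integer and $p$ is an $(n-1)$th power, some randomized intervals and cutoff have FCR equal to this bound.
\item In model \eqref{eq:model} with $\theta=0$, there is a cutoff $r(X)$ for which the FCR of the oracle intervals $O_k(\alpha)$ tends to $1$ as $p\to\infty$.
\end{enumerate}
\end{thm}

Thus the FCR guarantee has to be built into the intervals. Our main result does this and also dispenses with the oracle. Put
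\[
\ell(p,r,\alpha)=\sqrt{2\log\frac{p}{r\alpha}}+\sqrt{2\log\frac1\alpha}.
\]

\begin{thm}\label{thm:main}
In model \eqref{eq:model}, fix $0<\alpha\le1/2$ and $0<\varepsilon<1$. The intervals $C_1,\dots,C_p$ of Section~\ref{sec:combine} depend only on $X$, $\alpha$ and $\varepsilon$, and have the following properties.
\begin{enumerate}[(a)]
\item For all $p$, $\theta$ and $k$, $\ P[\theta_{s(k)}\in C_k]\ge1-\alpha$.
\item For all $p$ and $\theta$, $\ E\max_{S\in\mathcal T}\FCP(S)\le\alpha$.
\item For all $r\le p$ and every data vector,
\[
\frac1r\sum_{k=1}^r|C_k|\le \ell(p,r,\alpha)+c_\varepsilon ,
\]
where $c_\varepsilon$ depends only on $\varepsilon$.
\item If $p\to\infty$ with uniformly bounded means and $\min(k,p+1-k)\to\infty$, then
\[
P\big[C_k\subset O_k((1-\varepsilon)\alpha)+[-\delta,\delta]\big]\to1\qquad\text{for every }\delta>0 .
\]
The same holds for all regular sequences of means and ranks, as defined in Section~\ref{sec:oracle}.
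\end{enumerate}
\end{thm}

With $r=p$, part (c) says that the average length exceeds the unadjusted length $2\bPhi^{-1}(\alpha/2)$ by at most a constant, whatever $p$ and $\alpha$ are. Section~\ref{sec:limits} shows that $\ell(p,r,\alpha)$ cannot be improved to first order and that the range of ranks in (d) cannot be enlarged.

\subsection{Relation to empirical Bayes intervals}

Empirical Bayes intervals also learn from the whole set of estimates. Those of Armstrong, Koles\'ar and Plagborg-M{\o}ller (2022) cover on average over parameters. Xie (2026) estimates posterior quantiles and obtains asymptotically exact conditional coverage when the means are drawn from a prior. Here the means are fixed and arbitrary, and coverage holds at each rank in finite samples. To obtain (d) we take the worst case over a confidence set for a mixing measure, an idea due to Berger and Boos (1994) and Ignatiadis and Wager (2022). We apply it to an exact conditional law at each rank, which lets us reach ranks that diverge arbitrarily slowly.

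\subsection{Example}

Let $\theta=0$. The interval $O_k(\alpha)$ misses exactly when $X_{(k)}$ falls outside its own central quantiles, an event that can be read from the data. Take $p=2$, and report the first interval alone if it misses and both otherwise. The FCR is $\alpha+\frac12P[M_1=0,M_2=1]>\alpha$. For large $p$ the same cutoff problem is severe, by Theorem~\ref{thm:link}(b).

At the same $\theta$, simultaneous intervals have length of order $\sqrt{\log p}$ at every rank. The intervals of Theorem~\ref{thm:main} shrink to the point $0$ whenever $\min(k,p+1-k)\to\infty$, although they remain valid for every other $\theta$.

\section{Building Intervals One Rank at a Time}

Both of our constructions reveal the estimates in rank order. Conditioning along a path in this way appears in Fithian et al.\ (2015). The resulting error events have bounded conditional probabilities, and we use the following standard coupling.

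\begin{lem}\label{lem:couple}
If events $D_k$ are adapted to a filtration $(\mathcal G_k)$ and $P[D_k\mid\mathcal G_{k-1}]\le a<1$, then on an enlarged probability space $1_{D_k}\le\xi_k$ for i.i.d.\ Bernoulli$(a)$ variables $\xi_k$.
\end{lem}
\begin{proof}
Let $q_k=P[D_k\mid\mathcal G_{k-1}]$. Put $\xi_k=1$ on $D_k$. Off $D_k$, put $\xi_k=1$ with probability $(a-q_k)/(1-q_k)$, using fresh randomness. Given the past, $\xi_k=1$ with probability $a$.
\end{proof}

\subsection{Intervals from spacings and counts}

The first construction compares a truncated normal tail probability with a threshold that is adjusted for the number of nearby estimates.

\begin{algorithm}[h!]
\caption{Intervals $I_k$ with one-sided level $a\in(0,1)$}\label{alg:one}
\begin{enumerate}[1.]
\item With $X_{(0)}=\infty$, let
\[
d_k=X_{(k-1)}-X_{(k)},\qquad N_k(u)=\#\{i\ge k: X_{(i)}\ge X_{(k)}-u\}.
\]
\item For $t>0$ let
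\[
\pi_k(t)=\frac{\Phi(t+d_k)-\Phi(t)}{\Phi(t+d_k)-1/2},\qquad
W_k(t)=\int_t^\infty\frac{du}{(1+u)^2N_k(u)} .
\]
\item Let $\rho_k^-(X)=\sup\{t>0:\pi_k(t)>aW_k(t)\}$ and $\rho_k^+(X)=\rho^-_{p+1-k}(-X)$.
\item Report $I_k=[X_{(k)}-\rho_k^-,\ X_{(k)}+\rho_k^+]$.
\end{enumerate}
\end{algorithm}

The radii are positive and finite, since $\pi_k(0+)=1$, $\pi_k(t)\le2\bPhi(t)$ and $1/\{p(1+t)\}\le W_k(t)\le1$.

\begin{lem}\label{lem:valid}
For every $\theta$, the indicators of the events $\{\theta_{s(k)}<X_{(k)}-\rho_k^-\}$, $1\le k\le p$, are dominated by i.i.d.\ Bernoulli$(a)$ variables. The same holds for the events $\{\theta_{s(k)}>X_{(k)}+\rho_k^+\}$. Consequently the intervals $I_k$ satisfy
\[
EM_k\le2a,\qquad E\max_{S\in\mathcal T}\FCP(S)\le4a\log(e/a).
\]
\end{lem}

\begin{proof}
Only an index in $A=\{j:Z_j>0\}$ can produce a miss of the first kind. Let $\mathcal G_k$ be generated by $A$, the values $X_j$ for $j\notin A$, and the pairs $(s(i),X_{(i)})$ for $i\le k$. Put $A_k=A\setminus\{s(1),\dots,s(k-1)\}$. Given $\mathcal G_{k-1}$, the $X_j$ with $j\in A_k$ are independent $N(\theta_j,1)$ variables truncated to $(\theta_j,X_{(k-1)})$. Hence each
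\[
U_j=\frac{\Phi(X_{(k-1)}-\theta_j)-\Phi(Z_j)}{\Phi(X_{(k-1)}-\theta_j)-1/2},\qquad j\in A_k,
\]
is conditionally uniform. If $A_k$ is nonempty, define
\[
\theta^*=\max_{j\in A_k}\theta_j,\qquad n(y)=\#\{j\in A_k:\theta_j\ge y\},\qquad
w_j=\int_{-\infty}^{\theta_j}\frac{dy}{(1+\theta^*-y)^2\,n(y)} .
\]
These weights are $\mathcal G_{k-1}$-measurable, and
\[
\sum_{j\in A_k}w_j=\int_{-\infty}^{\theta^*}\frac{dy}{(1+\theta^*-y)^2}=1 .
\]
The event $D_k=\{s(k)\in A_k,\ U_{s(k)}\le aw_{s(k)}\}$ lies in $\mathcal G_k$, and a union bound gives $P[D_k\mid\mathcal G_{k-1}]\le a$.

Suppose $t=Z_{s(k)}>\rho_k^-$. Then $s(k)\in A_k$ and $U_{s(k)}=\pi_k(t)\le aW_k(t)$. Every $j\in A_k$ satisfies $\theta_j<X_j\le X_{(k)}$, so $\theta^*<X_{(k)}$ and $n(y)\le N_k(X_{(k)}-y)$. Substituting $u=X_{(k)}-y$ gives $w_{s(k)}\ge W_k(t)$. Thus $D_k$ occurs, and Lemma~\ref{lem:couple} applies. Misses of the second kind are treated by replacing $X$ with $-X$.

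The running means $\bar\xi_r$ of i.i.d.\ Bernoulli$(a)$ variables form a reversed martingale, so $P[\max_r\bar\xi_r\ge t]\le a/t$. Integrating, as in Su (2018), gives $E\max_r\bar\xi_r\le a\log(e/a)$. For $S\in\mathcal T$, $\FCP(S)$ is at most the larger of the proportions in its top and bottom parts. The two kinds of miss and the two ends of the list give the factor $4$.
\end{proof}

A long interval requires both a wide spacing and many estimates just below it. This cannot happen at many ranks.

\begin{lem}\label{lem:length}
For every data vector and every $r\le p$,
\[
\frac1r\sum_{k=1}^r|I_k|\le\sqrt{2\log\frac{18p}{ar}}+\sqrt{2\log\frac{18}{a}}+3 .
\]
\end{lem}

\begin{proof}
Let $\bar d_k=\min(d_k,1)$. Fix $i$. The ranks $k\le i$ with $X_{(k)}\le X_{(i)}+u$ are consecutive, so their $\bar d_k$ sum to at most $1+u$. Summing over the last $n$ values of $i$ gives
\begin{equation}\label{eq:count}
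\sum_{k=p-n+1}^p\bar d_kN_k(u)\le n(1+u),\qquad 1\le n\le p.
\end{equation}
For $t\ge1$ we have $\Phi(t)-1/2>1/3$ and $\bPhi(t)\le\phi(t)$, so $\pi_k(t)\le3\bar d_k\phi(t)$. Restricting the integral for $W_k(t)$ to $[t,2t+1]$ gives $W_k(t)\ge1/\{2(1+t)N_k(2t+1)\}$.

The function $\psi(t)=(1+t)\phi(t)$ decreases on $[1,\infty)$, and $N_k$ is nondecreasing. If $\rho_k^->t\ge1$, then for some $t'>t$,
\[
a<6\bar d_k\psi(t')N_k(2t'+1)\le6\int_t^\infty\{-\psi'(u)\}\,\bar d_kN_k(2u+1)\,du .
\]
Sum over $k$, apply \eqref{eq:count}, and integrate by parts:
\begin{align*}
\#\{k>p-n:\rho_k^->t\}&\le\frac{12n}{a}\Big\{(1+t)^2\phi(t)+\int_t^\infty\psi\Big\}\\
&\le\frac{18n}{a}(1+t)^2\phi(t)\le\frac{18n}{a}e^{-(t-1)^2/2}.
\end{align*}
Here we used $\int_t^\infty\psi\le2\phi(t)$ and $(1+t)^2e^{1/2-t}\le4e^{-1/2}<\sqrt{2\pi}$.

Take any $r$ of the last $n$ ranks and let $y=\sqrt{2\log\{18n/(ar)\}}>2$. Their average lower radius is at most
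\[
1+y+\int_y^\infty e^{(y^2-u^2)/2}\,du\le y+\tfrac32 .
\]
Apply this with $n=p$ to $X$, and with $n=r$ to $-X$.
\end{proof}

\subsection{Estimating the oracle}\label{sec:oracle}

The intervals $I_k$ always contain $X_{(k)}$, whereas the oracle removes the selection bias. To imitate it, let $h=\phi/\Phi$ and define the unobserved measure
\[
\nu_k=\sum_{i\ge k}h\big(X_{(k)}-\theta_{s(i)}\big)\,\delta_{\theta_{s(i)}} ,
\]
where $\delta_\mu$ is a point mass. We show below that, after normalization, $\nu_k$ is a conditional law of $\theta_{s(k)}$, and that the counts $N_k(u)$ estimate its integrated Laplace transform. Write $|\nu|$ for total mass and $Q_\nu$ for the quantile function of $\nu/|\nu|$.

\begin{algorithm}[h!]
\caption{Intervals $J_k(\gamma)$ for $2\le k\le(p+1)/2$}\label{alg:two}
\begin{enumerate}[1.]
\item Let $T_k=\sqrt{6\log k}$ and $b_k(m)=6\sqrt{m+1}\,\log\{k(m+2)\}$. For a measure $\nu$ let
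\[
m_\nu(u)=\int_0^u\!\!\int e^{v(X_{(k)}-\mu)-v^2/2}\,\nu(d\mu)\,dv .
\]
\item Let $\mathcal N_k$ be the set of finite nonzero measures on $(-\infty,X_{(k)}+T_k]$ with $m_\nu(1)<\infty$ and
\[
|N_k(u)-m_\nu(u)|\le b_k(m_\nu(u))\qquad\text{for all }0<u\le1 .
\]
\item Report the smallest closed interval containing $[Q_\nu(\gamma/2),Q_\nu(1-\gamma/2)]$ for all $\nu\in\mathcal N_k$. If $\mathcal N_k$ is empty, report $\R$.
\end{enumerate}
\end{algorithm}

In the lower half of the list, define $J_k(\gamma)$ by reflecting the interval computed from $-X$ at rank $p+1-k$. Each endpoint is an extremum of a Borel function over a Borel set of measures, so it is universally measurable. Let $\mathcal F_k$ be generated by the pairs $(s(i),X_{(i)})$, $i\le k$.

\begin{lem}\label{lem:band}
Given $\mathcal F_{k-1}$ and $X_{(k)}$, the law of $\theta_{s(k)}$ is $\nu_k/|\nu_k|$. Moreover $P[\nu_k\notin\mathcal N_k]\le2/k^2$.
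\end{lem}

\begin{proof}
Given $\mathcal F_{k-1}$, the remaining estimates are independent normals truncated above at $X_{(k-1)}$. The joint density of $s(k)=j$ and $X_{(k)}=x$ is therefore proportional to $h(x-\theta_j)\prod_i\Phi(x-\theta_i)$, with the product over all remaining indices. This proves the first claim.

For the support condition, consider $k$ indices with the largest means. With probability at least $1-k\bPhi(T_k)\ge1-1/(2k^2)$, all of them have $Z_j\ge-T_k$. In that case every other index has $\theta_j\le X_{(k)}+T_k$, and so does any of these $k$ with $X_j\le X_{(k)}$.

Now condition on $\mathcal F_k$ and write $x=X_{(k)}$. The count $Y(u)=N_k(u)-1$ is a sum of independent Bernoulli variables with means
\[
\frac{\Phi(x-\theta_j)-\Phi(x-u-\theta_j)}{\Phi(x-\theta_j)}=h(x-\theta_j)\int_0^ue^{v(x-\theta_j)-v^2/2}\,dv .
\]
Its mean $m^-(u)$ is $m_{\nu_k}(u)$ less the term for $s(k)$, and that term lies in $[0,1]$. For $i\ge0$ let $u_i$ be the first point of $[0,1]$ at which $m^-$ reaches $i$, or $1$ if there is none. Put $L_i=2\log\{k(i+1)\}$. By Bernstein's inequality,
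\[
|Y(u_i)-m^-(u_i)|\le\sqrt{2iL_i}+L_i\qquad\text{for all }i\ge1,
\]
except with probability $2\sum_{i\ge1}e^{-L_i}<3/(2k^2)$. If $u_{i-1}<u\le u_i$, then $i\le m_{\nu_k}(u)+1$, and monotonicity gives
\[
|N_k(u)-m_{\nu_k}(u)|\le2+\sqrt{2iL_i}+L_i\le b_k(m_{\nu_k}(u)).\qedhere
\]
\end{proof}

It follows that $J_k(\gamma)$ can miss only if $\nu_k\notin\mathcal N_k$ or the event
\begin{equation}\label{eq:Dk}
D_k'=\big\{\theta_{s(k)}\notin[Q_{\nu_k}(\gamma/2),Q_{\nu_k}(1-\gamma/2)]\big\}
\end{equation}
occurs. This event lies in $\mathcal F_k$, and $P[D_k'\mid\mathcal F_{k-1}]\le\gamma$.

To describe when $J_k$ is short, consider means and ranks indexed by $p$, with $k\le(p+1)/2$. Define $x_p$, $\lambda$ and $\Pi$ by
\[
\sum_j\bPhi(x_p-\theta_j)=k,\qquad\lambda=\sum_j\phi(x_p-\theta_j),\qquad
\Pi=\frac1\lambda\sum_j\phi(x_p-\theta_j)\delta_{\theta_j}.
\]
These are the typical position of $X_{(k)}$, the expected density of estimates there, and the corresponding posterior. Call the sequence \emph{regular} if $k\to\infty$ and there are centers $c_p$ and a constant $B\ge1$ such that, for large $p$,
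\begin{equation}\label{eq:regular}
\int e^{|\mu-c_p|/B}\,\Pi(d\mu)\le B,\qquad x_p-c_p\ge-B,\qquad\lambda\ge(1+|x_p-c_p|)(\log k)^3 .
\end{equation}
Ranks in the lower half are treated by reflection.

Bounded means are regular whenever $\min(k,p+1-k)\to\infty$. Indeed, with $c_p=0$, the point $x_p$ is bounded below and Mills' ratio gives $\lambda\ge ck(1+|x_p|)$ for some $c>0$. Unbounded means with tight empirical distributions are regular if $k/p$ stays away from $0$ and $1$, since then $x_p$ is bounded and $\lambda\asymp p$.

\begin{prop}\label{prop:oracle}
For a regular sequence and any fixed $0<\gamma'<\gamma<1$ and $\delta>0$,
\[
P\big[J_k(\gamma)\subset O_k(\gamma')+[-\delta,\delta]\big]\to1 .
\]
\end{prop}

The proof is in Appendix~\ref{app:oracle}.

\subsection{Combining the two constructions}\label{sec:combine}

Choose $a$, $\gamma$ and $K$ by
\[
4a\log(e/a)=\varepsilon\alpha/4,\qquad\gamma=(1-\varepsilon/2)\alpha,\qquad K=\big\lceil(112/(\varepsilon\alpha))^2\big\rceil .
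\]
Call rank $k$ \emph{active} if $\min(k,p+1-k)\ge K$. Report $C_k=I_k\cap J_k(\gamma)$ at active ranks and $C_k=I_k$ at the others.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:valid} and \ref{lem:band} give $EM_k\le2a+\gamma+2/K^2\le\alpha$, which is (a). Part (d) follows from Proposition~\ref{prop:oracle}.

For (c), the inequality $a\log(e/a)\le2\sqrt a$ gives $a\ge(\varepsilon\alpha/32)^2$. Since $\alpha/a=16\log(e/a)/\varepsilon$, the ratio $\log(18\alpha/a)/\sqrt{\log(1/\alpha)}$ is bounded in terms of $\varepsilon$. Now apply $\sqrt{x+y}\le\sqrt x+y/(2\sqrt x)$ in Lemma~\ref{lem:length}.

For (b), misses of the $I_k$ contribute at most $\varepsilon\alpha/4$. The probability that the confidence set of Lemma~\ref{lem:band} fails at some active rank is at most $4\sum_{k\ge K}k^{-2}\le8/K$. It remains to count the events \eqref{eq:Dk} and their reflections. Within each half of the list they are dominated by i.i.d.\ Bernoulli$(\gamma)$ variables $\xi_k$.

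Fix one half, and one end from which to select $r$ ranks. No active rank is selected unless $r\ge K$. The sum of $\xi_k-\gamma$ over the selected active ranks in this half is a partial sum $V_n$, with $n\le r$, of a fixed sequence of centered i.i.d.\ variables. Doob's inequality gives $E\max_{n\le m}|V_n|\le\sqrt m$, so
\[
E\sup_{r\ge K}\frac1r\max_{n\le r}|V_n|\le\sum_{i\ge0}\frac{\sqrt{2^{i+1}K}}{2^iK}\le\frac5{\sqrt K}.
\]
There are two halves and two ends. Therefore
\[
E\max_{S\in\mathcal T}\FCP(S)\le\frac{\varepsilon\alpha}4+\frac8K+\gamma+\frac{20}{\sqrt K}\le\alpha.\qedhere
\]
\end{proof}

\section{Limits on Interval Length}\label{sec:limits}

The bound in Theorem~\ref{thm:main}(c) is optimal to first order, uniformly in $p$ and $r$. This remains so against a competitor who is told $r$ in advance and need only control the FCR.

\begin{thm}\label{thm:minimax}
For every $\delta>0$ there is $\alpha_0>0$ with the following property. If $\alpha\le\alpha_0$, $1\le r\le p$, and intervals $C_1,\dots,C_r$ satisfy $E_\theta\FCP([r])\le\alpha$ for all $\theta\in\R^p$, then
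\[
\sup_\theta E_\theta\frac1r\sum_{k=1}^r|C_k|\ge(1-\delta)\,\ell(p,r,\alpha).
\]
\end{thm}

Say that a procedure \emph{approaches the oracle} along a sequence of means and ranks if $P[C_k\subset O_k(\gamma')+[-\delta,\delta]]\to1$ for all $0<\gamma'<\alpha$ and $\delta>0$. For bounded means we can say exactly when this is possible.

\begin{thm}\label{thm:threshold}
Fix $0<\alpha<1$ and any sequence of mean vectors with $|\theta_j|\le B$. A procedure controlling the RCC at level $\alpha$ on all of $\R^p$ can approach the oracle at ranks $k=k_p$ if and only if $\min(k,p+1-k)\to\infty$. One procedure does so for all such sequences. For fixed $k$, every procedure controlling the RCC satisfies
\[
\liminf_{p\to\infty}P\big[\sup C_k\ge\sqrt{\log p}\,\big]>0,
\]
whereas $O_k(\gamma')\subset[-B-1,B+1]$ with probability tending to one.
\end{thm}

The obstruction at a fixed rank is a small group of large means. Such a group can supply the top estimates without being reliably detectable. Both theorems are proved in the Appendix.

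\section{Discussion}

Coverage at each rank does not by itself protect a list whose length is chosen from the data. For independent normal estimates both protections are available together. Their average cost in length over the unadjusted interval is bounded, and for bounded means the oracle is within reach at all but the extreme ranks.

The constructions assume independence and known variance. Their FCR guarantee covers selection by absolute value, but their RCC guarantee concerns ranking by size. The constants are not tuned and $K$ is large, so Algorithm~\ref{alg:two} mainly establishes what is possible. Algorithm~\ref{alg:one} is explicit and can be used alone. For a single clear winner, the method of Shi and Barber (2026) can be shorter. We have not determined the exact minimax constant at a fixed $\alpha$.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
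\item Andrews, I., D. Bowen, T. Kitagawa and A. McCloskey (2022). Inference for losers. \emph{AEA Papers and Proceedings} 112.
\item Andrews, I., T. Kitagawa and A. McCloskey (2024). Inference on winners. \emph{Quart. J. Econ.} 139.
\item Armstrong, T., M. Koles\'ar and M. Plagborg-M{\o}ller (2022). Robust empirical Bayes confidence intervals. \emph{Econometrica} 90.
\item Benjamini, Y., Y. Hechtlinger and P. Stark (2019). Confidence intervals for selected parameters. arXiv:1906.00505.
\item Benjamini, Y. and D. Yekutieli (2005). False discovery rate-adjusted multiple confidence intervals for selected parameters. \emph{J. Amer. Statist. Assoc.} 100.
\item Berger, R. and D. Boos (1994). P values maximized over a confidence set for the nuisance parameter. \emph{J. Amer. Statist. Assoc.} 89.
\item Fithian, W., J. Taylor, R. Tibshirani and R. J. Tibshirani (2015). Selective sequential model selection. arXiv:1512.02565.
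\item Fuentes, C., G. Casella and M. Wells (2018). Confidence intervals for the means of the selected populations. \emph{Electron. J. Stat.} 12.
\item Hoff, P. and S. Tokdar (2025). Selective and marginal selective inference for exceptional groups. arXiv:2509.13538.
\item Ignatiadis, N. and S. Wager (2022). Confidence intervals for nonparametric empirical Bayes analysis. \emph{J. Amer. Statist. Assoc.} 117.
\item Ingster, Yu. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. \emph{Math. Methods Statist.} 6.
\item Katsevich, E. and A. Ramdas (2020). Simultaneous high-probability bounds on the false discovery proportion in structured, regression and online settings. \emph{Ann. Statist.} 48.
\item Kivaranovic, D. and H. Leeb (2021). On the length of post-model-selection confidence intervals conditional on polyhedral constraints. \emph{J. Amer. Statist. Assoc.} 116.
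\item Morrison, J. and N. Simon (2017). Rank conditional coverage and confidence intervals in high dimensional problems. arXiv:1702.06986.
\item Reid, S., J. Taylor and R. Tibshirani (2017). Post-selection point and interval estimation of signal sizes in Gaussian samples. \emph{Canad. J. Statist.} 45.
\item Shi, K. and R. F. Barber (2026). Adapting to effective multiplicity in the winner's curse problem. arXiv:2612.38403.
\item Su, W. (2018). The FDR-linking theorem. arXiv:1812.08965.
\item Xie, Z. (2026). Nonparametric empirical Bayes confidence intervals. arXiv:2605.08551.
\item Xu, Z., R. Wang and A. Ramdas (2024). Post-selection inference for e-value based confidence intervals. \emph{Electron. J. Stat.} 18.
\item Zrnic, T. and W. Fithian (2024a). Locally simultaneous inference. \emph{Ann. Statist.} 52.
\item Zrnic, T. and W. Fithian (2024b). A flexible defense against the winner's curse. arXiv:2411.18569.
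\end{list}}

\appendix
\section{Appendix}

\subsection{Proof of the sharp FCR bound (Theorem~\ref{thm:link})}

(a) Let $f_r=1-\FCP([r])$. For $r\ge2$ we have $f_r\ge f_{r-1}$ if $M_r=0$, and $f_r=(1-1/r)f_{r-1}$ if $M_r=1$. Hence
\[
\min_rf_r\ge(1-M_1)\exp\Big\{-\sum_{k=2}^pM_k\log\frac k{k-1}\Big\}.
\]
The sum has expectation at most $\alpha\log p$. Put $\beta=EM_1\le\alpha$. Jensen's inequality, applied conditionally on $M_1=0$, gives
\[
E\min_rf_r\ge(1-\beta)p^{-\alpha/(1-\beta)}\ge(1-\alpha)p^{-\alpha/(1-\alpha)} .
\]
For equality, let $p=m^{n-1}$ with $m\ge2$; the case $p=1$ is trivial. Split the ranks into the $n$ blocks $\{1\},(1,m],\dots,(m^{n-2},m^{n-1}]$ and choose one uniformly. Report the empty interval on this block and $\R$ elsewhere, and cut the list at the end of the block. Each rank misses with probability $\alpha$, and the FCR is $\alpha+(1-\alpha)(1-1/m)$, which equals the bound.

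(b) At $\theta=0$ the $M_k$ are functions of $X$, so let $r(X)$ maximize $\FCP([r])$. Let $\Gamma_k$ be the partial sums of i.i.d.\ standard exponential variables, and let $g_k$ be the $\alpha/2$ quantile of $\Gamma_k$. Then $(g_k-k)/\sqrt k$ converges. Fix $\delta\in(0,1)$ and put
\[
E_r=\{\Gamma_k<g_k\text{ for all }\delta r\le k\le r\}.
\]
Donsker's theorem gives $\liminf_rP[E_r]>0$, so $E_r$ occurs infinitely often with positive probability. By the Hewitt--Savage law this probability is one. Hence $P[\bigcup_{r\le R}E_r]>1-\delta$ for some $R$.

As $p\to\infty$, the vector $(p\bPhi(X_{(k)}))_{k\le R}$ converges in law to $(\Gamma_k)_{k\le R}$, and the marginal quantiles converge too. Rank $k$ is missed whenever $p\bPhi(X_{(k)})$ is below its $\alpha/2$ quantile. So for large $p$ we have $\max_r\FCP([r])\ge1-\delta$ with probability at least $1-\delta$. \qed

\subsection{Proof of convergence to the oracle (Proposition~\ref{prop:oracle})}\label{app:oracle}

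It suffices to show that every subsequence has a further subsequence along which the claim holds. By reflection and translation, assume $k\le(p+1)/2$ and $c_p=0$. By \eqref{eq:regular} we may also assume that $\Pi$ converges weakly to a law $\Pi_\infty$. Put
\[
R=1+|x_p|,\qquad n=\lambda/R\to\infty,\qquad w=n^{-1/4}/R,\qquad v_0=1/(5B).
\]

\emph{Step 1: the position of $X_{(k)}$.} The number of estimates above $x_p$ has mean $k$. Since $\Phi(z)\bPhi(z)\le2\phi(z)/(1+|z|)$ and $R\le(1+|x_p-\mu|)(1+|\mu|)$, its variance is at most $2n\int(1+|\mu|)\,d\Pi=O(n)$. Uniformly for $|y|\le w$,
\[
\sum_j\phi(x_p+y-\theta_j)=\lambda\int e^{-y(x_p-\mu)-y^2/2}\,\Pi(d\mu)=(1+o(1))\lambda .
\]
So each of $(x_p-w,x_p]$ and $(x_p,x_p+w]$ contains $(1+o_P(1))n^{3/4}$ estimates. As $n^{3/4}\gg\sqrt n$, we have $|X_{(k)}-x_p|\le w$ with probability tending to one.

\emph{Step 2: the limit of $\nu_k$.} Let $f$ be continuous with $0\le f(\mu)\le e^{2v_0|\mu|}$, and put
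\[
F(y,y')=\sum_jf(\theta_j)\,h(y-\theta_j)\,1\{X_j\le y'\}.
\]
The function $h=(\log\Phi)'$ is decreasing and satisfies $h(z)\le1+\max(-z,0)$. On the event of Step 1, both $F(x_p,x_p)$ and $\int f\,d\nu_k=F(X_{(k)},X_{(k)})$ lie between $F(x_p+w,x_p-w)$ and $F(x_p-w,x_p+w)$. These two bounds have expectations
\[
\lambda\int f(\mu)\,\frac{\phi(x_p\pm w-\mu)}{\phi(x_p-\mu)}\,\frac{\Phi(x_p\mp w-\mu)}{\Phi(x_p\pm w-\mu)}\,\Pi(d\mu).
\]
The logarithm of the product of the two ratios is at most $5w(R+|\mu|)$ in absolute value. Since $wR\to0$, the moment bound in \eqref{eq:regular} shows that the two expectations differ by $o(\lambda)$.

Also, $F(x_p,x_p)$ has mean $\lambda\int f\,d\Pi$ and variance at most $\lambda\int f^2(1+B+|\mu|)\,d\Pi=O(\lambda)$. Therefore
\begin{equation}\label{eq:nulimit}
\frac1\lambda\int f\,d\nu_k\to\int f\,d\Pi_\infty\quad\text{in probability.}
\end{equation}
By Lemma~\ref{lem:band}, $\theta_{s(k)}$ converges in law to $\Pi_\infty$. By Step 1, so does $x_p-(X_{(k)}-\theta_{s(k)})$. The endpoints of $O_k(\gamma')$ are the $\gamma'/2$ and $1-\gamma'/2$ quantiles of this last variable, shifted by $X_{(k)}-x_p=o_P(1)$.

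\emph{Step 3: every member of $\mathcal N_k$ has the same limit.} Write $L_\nu(v)=\lambda^{-1}\int e^{-v\mu}\,\nu(d\mu)$ and $L(v)=\int e^{-v\mu}\,\Pi_\infty(d\mu)$. Place all the experiments on one probability space and pass to a further subsequence. By Step 1, Lemma~\ref{lem:band}, \eqref{eq:nulimit} and convexity, we may assume that almost surely
\begin{itemize}
\item $|X_{(k)}-x_p|\le w$ and $\nu_k\in\mathcal N_k$ for all large $p$;
\item $L_{\nu_k}\to L$ uniformly on $[0,v_0]$.
\end{itemize}
Fix such an outcome and choose any $\nu\in\mathcal N_k$ for each $p$. With $\omega(v)=e^{vX_{(k)}-v^2/2}$ we have $m_\nu(u)=\lambda\int_0^u\omega L_\nu$.

Let $\tau=(\log k)^{-1/4}/(R+T_k)$. Then $m_{\nu_k}(\tau)\sim\lambda\tau$, and $\lambda\tau/(\log k)^2\to\infty$ by \eqref{eq:regular}. Now $b_k(m)=o(m)$ when $m/(\log k)^2\to\infty$, while $m+b_k(m)=O((\log k)^2)$ when $m=O((\log k)^2)$. Applying the constraint in Algorithm~\ref{alg:two} first to $\nu_k$ and then to $\nu$ gives
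\begin{equation}\label{eq:ratio}
m_\nu(u)\sim N_k(u)\sim m_{\nu_k}(u)\quad\text{uniformly for }\tau\le u\le1 .
\end{equation}
The support constraint gives $m_\nu(\tau)\ge(1-o(1))\tau|\nu|$. Hence
\begin{equation}\label{eq:mass}
\limsup|\nu|/\lambda\le1 .
\end{equation}

Fix $0<v_1<v_2<v_0$. Since $X_{(k)}\ge-B-1$, the ratio $\omega(v')/\omega(v)$ is bounded below for $0\le v\le v'\le1$. So $m_{\nu_k}(v_2)-m_{\nu_k}(v_1)$ is at least a fixed fraction of $m_{\nu_k}(v_2)$, and \eqref{eq:ratio} yields
\[
\frac{\int_{v_1}^{v_2}\omega L_\nu}{\int_{v_1}^{v_2}\omega L_{\nu_k}}\to1 .
\]
By the mean value theorem, there are points of $[v_1,v_2]$, one for each $p$, along which $L_\nu-L\to0$. This holds for every subinterval of $(0,v_0)$. The functions $L_\nu$ are nonnegative and convex, so they are locally uniformly bounded and Lipschitz, and $L_\nu\to L$ on $(0,v_0)$.

The continuity theorem for moment generating functions, applied to $e^{-v_0\mu/2}\nu(d\mu)/\lambda$, now shows that $\nu/\lambda\to\Pi_\infty$ vaguely. By \eqref{eq:mass}, $\nu/|\nu|\to\Pi_\infty$ weakly.

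\emph{Step 4: quantiles.} Suppose two sequences of laws have the same weak limit, and $0<q'<q<1$. Then the upper limit of the $q'$ quantiles of either is at most the lower limit of the $q$ quantiles of the other. Apply this to the laws in Steps 2 and 3, at $\gamma'/2<\gamma/2$ and at $1-\gamma/2<1-\gamma'/2$. The choice of $\nu\in\mathcal N_k$ was arbitrary, so $J_k(\gamma)\subset O_k(\gamma')+[-\delta,\delta]$ for all large $p$. \qed

\subsection{Proof of the minimax bound (Theorem~\ref{thm:minimax})}

Draw the means independently from a prior with atoms $\mu_1<\mu_2$. Suppose both atoms have posterior probability at least $\eta$ whenever the observation lies in $Y=[y_-,y_+]$. An interval shorter than $\mu_2-\mu_1$ omits one of them. Averaging the FCR constraint over the prior therefore gives
\begin{equation}\label{eq:bayes}
E\frac1r\sum_{k\le r}|C_k|\ge(\mu_2-\mu_1)\Big(1-\frac{e_++e_-}r-\frac\alpha\eta\Big),
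\end{equation}
where
\[
e_+=E\,\#\{j:X_j>y_+\},\qquad e_-=E\big(r-\#\{j:X_j\ge y_-\}\big)_+ .
\]
Indeed, $e_++e_-$ bounds the expected number of the top $r$ estimates outside $Y$.

Fix $0<\delta<1/4$. If the binomial count in $e_-$ has mean at least $r/(2\delta)$, Chebyshev's inequality gives $e_-\le8\delta r$. Let $\alpha\to0$, with $p$ and $r$ varying arbitrarily, and put $A=\log(p/r)$ and $\Lambda=\log(1/\alpha)$. By passing to subsequences it suffices to treat two cases.

\emph{Case $A\le\Lambda^{3/2}$.} Use three atoms:
\[
\mu_1=-\sqrt{2A+2(1-\delta)\Lambda},\qquad 0,\qquad\mu_2=\sqrt{2(1-\delta)\Lambda}.
\]
Give mass $\delta r/p$ to $\mu_2$, mass $q_0=\min\{1-2\delta,\ r/(\delta p)\}$ to $0$, and the remainder, which is at least $\delta$, to $\mu_1$. Take $Y=[-H,H]$ with $\bPhi(H)=\delta^2$. Then $e_+\le(2\delta+\alpha^{1-\delta})r$. If $q_0=r/(\delta p)$, then $e_-\le8\delta r$ by Chebyshev's inequality. Otherwise, counting only the first $r$ indices gives $e_-\le3\delta r$.

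Since $|\mu_1|+\mu_2=o(\Lambda)$, the unnormalized posterior weights of $\mu_1$ and $\mu_2$ are both $(r/p)\alpha^{1-\delta+o(1)}$ on $Y$. The weight of $0$ is at most $r/(\delta p)$. So we may take $\eta=\alpha^{1-\delta+o(1)}$, and $\alpha/\eta\to0$. Finally, $\mu_2-\mu_1\ge(1-\delta)\ell(p,r,\alpha)$.

\emph{Case $A>\Lambda^{3/2}$.} Define $v$ by $\bPhi(v)=r/p$, so that $v\sim\sqrt{2A}\sim\ell(p,r,\alpha)$. Give mass $\bPhi(v)/\bPhi(\delta v)\to0$ to $\mu_2=(1-\delta)v$, and the remainder to $\mu_1=0$. Take $Y=[v-H/v,\ v+H/v]$ with $e^{-\delta H}=\delta$. By Mills' ratio,
\[
e_+=(e^{-H}+e^{-\delta H}+o(1))r\le3\delta r .
\]
The count in $e_-$ has mean at least $(e^H-o(1))r\ge r/(2\delta)$. The posterior odds of $\mu_2$ at $v+y/v$ tend to $\delta e^{(1-\delta)y}$, uniformly for $|y|\le H$. So $\eta$ is bounded away from zero.

In both cases \eqref{eq:bayes} is at least $(1-12\delta-o(1))\,\ell(p,r,\alpha)$. Since $\delta$ is arbitrary, the theorem follows. \qed

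\subsection{Proof of the threshold for the oracle (Theorem~\ref{thm:threshold})}

Let $k^*=\min(k,p+1-k)$. Report $J_k(\alpha-2/k^{*2})$ if this level is positive, and $\R$ otherwise. By Lemma~\ref{lem:band} this controls the RCC. As $J_k(\gamma)$ decreases in $\gamma$, Proposition~\ref{prop:oracle} shows that it approaches the oracle whenever $k^*\to\infty$.

If $k^*$ does not diverge, we may pass to a subsequence and reflect so that $k$ is fixed. Define $v$ by $\sum_jt_j=1$, where $t_j=\bPhi(v-\theta_j)$. Then $v\sim\sqrt{2\log p}$. By Mills' ratio, the number of estimates above $v+y/v$ is asymptotically Poisson with mean $e^{-y}$. So $X_{(k)}=v+o_P(1)$, which gives the statement about $O_k(\gamma')$.

For the lower bound we use a truncated second moment, as in sparse signal detection (Ingster, 1997). Let $\mu=3v/4$. Independently for each $j$, replace $\theta_j$ by $\mu$ with probability
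\[
q_j=b\,t_j/\bPhi(v/4),
\]
where $b$ is a constant, and note that $\max_jq_j\to0$. Call the resulting mixture $P'$. Under $P'$, the numbers of unchanged and changed coordinates above $v+y/v$ are asymptotically Poisson with means $e^{-y}$ and $be^{-y/4}$.

Choose $y$, then $b$, then $y'$ sufficiently large, and put $v'=v+y'/v$. For large $p$, the following then hold together with probability at least $(1+\alpha)/2$: no unchanged coordinate exceeds $v+y/v$, at least $k$ changed coordinates do, and no coordinate exceeds $v'$. On this event the parameter at rank $k$ is $\mu$. RCC control therefore gives
\begin{equation}\label{eq:hidden}
P'[\mu\in C_k,\ X_{(1)}\le v']\ge(1-\alpha)/2 .
\end{equation}

By independence,
\[
E_\theta\Big[\Big(\frac{dP'}{dP_\theta}\Big)^2;\ X_{(1)}\le v'\Big]\le\prod_j\Big(1+q_j^2\int_{-\infty}^{v'}\frac{\phi(x-\mu)^2}{\phi(x-\theta_j)}\,dx\Big).
\]
The integrand is a multiple of $\phi(x-2\mu+\theta_j)$, and $2\mu-\theta_j-v'\sim v/2$. Mills' ratio bounds the integral by
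\[
\frac{\phi(v'-\mu)^2}{\phi(v'-\theta_j)\,(2\mu-\theta_j-v')}=O\Big(\frac{\bPhi(v/4)^2}{t_j}\Big),
\]
uniformly in $j$. Each factor is thus $1+O(t_j)$, and the product is bounded. The Cauchy--Schwarz inequality and \eqref{eq:hidden} give $\liminf P_\theta[\mu\in C_k]>0$. Since $\mu>\sqrt{\log p}$ for large $p$, the proof is complete. \qed

\end{document}
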